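\documentclass[review]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Da}{D_t^{\alpha}}
\newcommand{\LT}{\mathcal{L}_T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{frontmatter}

\title{\large{Global solutions of the fractional-order Burgers-Poisson equation and the validity of the homotopy perturbation method}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Burgers-Poisson equation with a Caputo time derivative of order $0<\alpha<1$ is solved for arbitrary bounded initial data. A unique global entropy solution is obtained as the limit of an explicit iteration, with an error bound. Its square is H\"older continuous of order $1-\alpha$, and every shock is a reversal of sign. Smooth data can form such shocks. However, a smooth periodic or square integrable profile on a strong enough constant current stays smooth for all time, in contrast with the case $\alpha=1$. The homotopy perturbation series is shown to be an asymptotic expansion of the solution, and to diverge whenever the datum is a nonconstant trigonometric polynomial.
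\end{abstract}

\end{frontmatter}

\section{Introduction}

The Burgers-Poisson (BP) system
\begin{equation}
u_t+uu_x=\varphi_x,\qquad \varphi_{xx}=\varphi+u,
\end{equation}
was studied by Fellner and Schmeiser \cite{FS} as a model of long, weakly dispersive water waves. Elimination of $\varphi$ gives
\begin{equation}
u_t-u_{xxt}+u_x+uu_x=3u_xu_{xx}+uu_{xxx},\label{BP}
\end{equation}
which is also known as the Fornberg-Whitham equation \cite{FW}. Smooth solutions may break in finite time, while entropy solutions exist globally \cite{FS}. Grunert and Nguyen \cite{GN} proved existence, uniqueness and an Oleinik estimate for integrable data. A survey is given in Ref.~\cite{Ho}, and recent results on wave breaking are found in Refs.~\cite{SW,BNR}.

Memory effects are often modelled by a fractional time derivative. In this way Zeng, Yang and Zhang \cite{ZYZ} arrived at the fractional Burgers-Poisson (fBP) equation
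\begin{equation}
\Da u-\Da u_{xx}+u_x+uu_x-(3u_xu_{xx}+uu_{xxx})=0,\qquad t>0.\label{fBP}
\end{equation}
They applied the homotopy perturbation method (HPM) \cite{He} to the single datum $u(x,0)=x$, computed four terms, and summed the series for $\alpha=1$. Further series solutions have appeared since, see for example Ref.~\cite{ZY}, but we know of no existence theory for (\ref{fBP}) with general data. For the fractional KdV equation, Choi \cite{Ch} gave numerical evidence that HPM diverges.

More is known without the Poisson term. Cockburn, Gripenberg and Londen \cite{CGL} solved conservation laws with memory by means of accretive operators. The smoothing effect of the memory was found by Gripenberg and Londen \cite{GL}, who proved continuity for a Riemann problem, and it was studied further for increasing fluxes in Ref.~\cite{GCL}. Liu, Ma and Zhou \cite{LMZ} proved the stability of upwind schemes. Coclite \emph{et al.} \cite{CDMV} proved blow-up for the fractional Burgers equation with the unbounded datum $-x$. Recently, Ignat \cite{Ig} combined an $L^1$ estimate in time of B\'enilan-Crandall type \cite{BC} with the Marchaud formula to bound the flux of a viscous time-fractional equation.

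In this paper, the fBP equation with $0<\alpha<1$ is solved for every bounded datum and for all time, by an explicit iteration with an error bound (Theorem \ref{T1}). The square of the solution is H\"older continuous, so a shock can only reverse the sign (Theorem \ref{T2}). Such shocks do form from smooth data (Theorem \ref{T3}). On the other hand, a solution with smooth data stays $C^\infty$ while it keeps one sign and is bounded away from zero (Theorem \ref{T4}). It does so forever on a constant current above an explicit threshold (Theorem \ref{T5}). There are no moving periodic waves or peakons of permanent form (Proposition \ref{P1}), which concerns a question left open in Ref.~\cite{ZYZ}. Finally, Theorem \ref{T6} shows that HPM is asymptotically correct for smooth data but diverges for trigonometric ones.

The construction adapts the classical methods of Kruzhkov \cite{Kr}, Kuznetsov \cite{Ku}, and Engquist and Osher \cite{EO}. Theorem \ref{T2} starts from the same combination as Ref.~\cite{Ig}, but localizes it to short intervals. To our knowledge, Theorems \ref{T2} and \ref{T3}, whose proofs also apply without the Poisson term, are new in that case as well.

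\section{Preliminaries}

Throughout, $0<\alpha<1$, $x\in\R$, and $u(t)$ stands for $u(\cdot,t)$. Put
\[
f(u)=\tfrac12u^2,\qquad G(x)=\tfrac12e^{-|x|},\qquad Kv=-G'*v .
\]
Since $G$ is the Green function of $1-\partial_x^2$, the Cauchy problem for bounded solutions of (\ref{fBP}) takes the form
\begin{equation}
\Da u+f(u)_x=Ku,\qquad u(0)=u_0.\label{P}
\end{equation}
The operator $K$ commutes with translations, annihilates constants and is skew-symmetric in $L^2$, on the line or on a period. Moreover, $(Kv)_x=v-G*v$.

\begin{definition}
For a Banach space $Y$, let $\LT(Y)$ consist of the continuous maps $z:[0,T]\to Y$ that are locally Lipschitz on $(0,T]$. Set $z(t)=z(0)$ for $t<0$. The fractional integral and the Caputo derivative are
\begin{align}
J^\beta z(t)&=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}z(s)\,ds,\nonumber\\
\Da z(t)&=\frac{d}{dt}J^{1-\alpha}\big(z-z(0)\big)(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{z(t)-z(t-s)}{s^{1+\alpha}}\,ds.\label{Mar}
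\end{align}
\end{definition}

The last expression is the Marchaud formula \cite[\S13]{SKM}. It is continuous on $(0,T]$. We write $E_{\alpha,\beta}(z)=\sum_{n\ge0}z^n/\Gamma(n\alpha+\beta)$ and $E_\alpha=E_{\alpha,1}$.

\begin{definition}
Let $B$ be the space of bounded Borel functions with the supremum norm. For $\rho>0$ and $\xi\in\R$, put $\omega_\rho(x)=(\pi\rho)^{-1}\sech(x/\rho)$ and
\[
|v|_{\rho,\xi}=\int|v(x)|\,\omega_\rho(x-\xi)\,dx,\qquad |v|_\rho=\sup_\xi|v|_{\rho,\xi}.
\]
Let $X$ be the weighted $L^1$ space with norm $\|v\|_X=|v|_{2,0}$.
\end{definition}

We have $\int\omega_\rho=1$, $\int|G'|=1$ and $\omega_\rho(x+y)\le e^{|y|/\rho}\omega_\rho(x)$. Hence
\begin{equation}
\|Kv\|_\infty\le\|v\|_\infty,\qquad |Kv|_\rho\le|v|_\rho\le\|v\|_\infty,\qquad \|Kv\|_X\le2\|v\|_X.\label{K}
\end{equation}

\begin{definition}
A function $u$ with $u(0)=u_0$ is an entropy solution of (\ref{P}) if, for every $T$, it is bounded on $\R\times[0,T]$, belongs to $\LT(X)$, and satisfies
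\begin{equation}
\int\sgn(u-k)(\Da u-Ku)\,\psi\,dx\le\int\sgn(u-k)\big(f(u)-f(k)\big)\psi'\,dx\label{ent}
\end{equation}
for all $t>0$, $k\in\R$ and $0\le\psi\in C_c^\infty(\R)$.
\end{definition}

This is Kruzhkov's condition at each fixed time. Taking $|k|$ large shows that (\ref{P}) holds in distributions in $x$ for every $t>0$.

\begin{lemma}\label{L1}
(a) If $z\in\LT(\R)$ and $\Da z\le h$, with $h$ bounded and measurable, then $z\le z(0)+J^\alpha h$.

(b) Let $z$ be bounded and measurable, $0\le b\in L^1(0,T)$, $\lambda\ge0$ and $z\le b+\lambda J^\alpha z$. Then $z\le\sum_{n\ge0}\lambda^nJ^{n\alpha}b$. If $b$ is nondecreasing, then $z(t)\le b(t)E_\alpha(\lambda t^\alpha)$.

(c) If $w\in\LT(B)$, then $Z(t)=\sup_xw(x,t)$ belongs to $\LT(\R)$. If $t>0$ and $w(x_n,t)\to Z(t)$, then $\liminf\Da w(x_n,t)\ge\Da Z(t)$.
\end{lemma}

\begin{proof}
(a) The function $J^{1-\alpha}(z-z(0))$ is continuous, vanishes at $0$ and has derivative $h-e$ with $e\ge0$. Thus $e$ is integrable. Applying $J^\alpha$ and differentiating gives $z-z(0)=J^\alpha(h-e)$ almost everywhere, and the claim follows by continuity. Part (b) follows by iteration. Part (c) follows from (\ref{Mar}) and Fatou's lemma.
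\end{proof}

\section{Application of upwind iteration to fBP equation}

Split $f=f_++f_-$, where $f_+(a)=\frac12\max(a,0)^2$ and $f_-(a)=\frac12\min(a,0)^2$. For $\delta>0$ put $\partial_\delta^\pm v(x)=\pm\big(v(x\pm\delta)-v(x)\big)/\delta$, and let $\partial_0^\pm=\partial_x$. We replace $f(u)_x$ by the Engquist-Osher difference
\[
A_\delta v=\partial_\delta^-f_+(v)+\partial_\delta^+f_-(v).
\]
The value $A_\delta v(x)$ is a nonincreasing function of $v(x\pm\delta)$. Let $q_\pm(a,b)=\pm|f_\pm(a)-f_\pm(b)|$. Then $q_++q_-=\sgn(a-b)(f(a)-f(b))$, and $|q_+|+|q_-|\le M|a-b|$ for $|a|,|b|\le M$. The monotonicity of $f_\pm$ gives
\[
\sgn(v-w)(A_\delta v-A_\delta w)\ge\partial_\delta^-q_+(v,w)+\partial_\delta^+q_-(v,w).
\]
Therefore, for $v,w\in B$ and integrable $\psi\ge0$,
\begin{equation}
-\int\sgn(v-w)(A_\delta v-A_\delta w)\,\psi\,dx\le\sum_\pm\int q_\pm(v,w)\,\partial_\delta^\pm\psi\,dx.\label{dis}
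\end{equation}

Fix $u_0\in B$, $T>0$ and a positive $M\ge E_\alpha(T^\alpha)\|u_0\|_\infty$. Unless stated otherwise, $C$ depends only on $\alpha$, $T$ and $M$. With the truncation $\Pi v=\max(-M,\min(v,M))$, the iteration is
\begin{equation}
v^0=u_0,\qquad v^{k+1}=u_0+J^\alpha\big(Kv^k-A_\delta\Pi v^k\big).\label{it}
\end{equation}

\begin{lemma}\label{L2}
The iterates converge to the unique solution $u^\delta\in\LT(B)$ of
\begin{equation}
\Da u^\delta+A_\delta u^\delta=Ku^\delta,\qquad u^\delta(0)=u_0.\label{Pd}
\end{equation}
With $\Lambda=1+4M/\delta$,
\begin{equation}
\|u^\delta(t)\|_\infty\le E_\alpha(t^\alpha)\|u_0\|_\infty,\qquad \|v^k(t)-u^\delta(t)\|_\infty\le\frac{2M(\Lambda t^\alpha)^k}{\Gamma(1+k\alpha)}.\label{Pic}
\end{equation}
If $S\in\LT(B)$, $S(0)=u_0$, $|S_x|\le L$, and $r=\Da S+A_\delta S-KS$ is bounded, then
\begin{equation}
\|u^\delta(t)-S(t)\|_\infty\le\frac{t^\alpha E_\alpha\big((1+2L)t^\alpha\big)}{\Gamma(1+\alpha)}\sup_{0<s\le t}\|r(s)\|_\infty.\label{cmp}
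\end{equation}
\end{lemma}

\begin{proof}
The map $F=K-A_\delta\Pi$ is $\Lambda$-Lipschitz on $B$. So the iterates converge in $C([0,T];B)$ to the unique solution of $u=u_0+J^\alpha F(u)$. For $z(t)=\|u(t+h)-u(t)\|_\infty$ this equation gives $z\le C_\delta\,h\,t^{\alpha-1}+\Lambda J^\alpha z$. By Lemma \ref{L1}(b), $u\in\LT(B)$.

Let $Z(t)=\sup_xu(x,t)$ and $u(x_n,t)\to Z(t)$. By monotonicity, $\liminf A_\delta\Pi u(x_n,t)\ge0$. Lemma \ref{L1}(c) gives $\Da Z\le\|u\|_\infty$, and the same holds for $\sup_x(-u)$. Lemma \ref{L1}(a),(b) now give the first bound in (\ref{Pic}). Thus the truncation is inactive and $u$ solves (\ref{Pd}). Uniqueness follows by taking $M$ large. The second bound follows by induction from $\|u-u_0\|_\infty\le2M$.

For (\ref{cmp}), let $Z=\sup_x(u-S)$ and choose $x_n$ accordingly. We have $u\le S+Z$, with equality up to $o(1)$ at $x_n$. Hence $\liminf\,[A_\delta u-A_\delta(S+Z)](x_n)\ge0$. Since $f_\pm'$ are $1$-Lipschitz, $|A_\delta(S+Z)-A_\delta S|\le2L|Z|$. It follows that $\Da Z\le(1+2L)\|u-S\|_\infty+\|r\|_\infty$. The same holds for $\sup_x(S-u)$, and Lemma \ref{L1} applies.
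\end{proof}

\begin{lemma}\label{L3}
Let $\delta\le\rho$. Suppose that $v,w\in\LT(B)$ are bounded by $M$ and solve $\Da v+A_\delta v=g$ and $\Da w+A_\delta w=h$, with $g,h$ bounded. Then $z=|v-w|_{\rho,\xi}$ satisfies
\begin{equation}
z\le z(0)+J^\alpha\Big(\frac{2M}{\rho}z+|g-h|_{\rho,\xi}\Big).\label{L1e}
\end{equation}
Consequently, for $0<s<t\le T$,
\begin{equation}
|u^\delta(t)-u^\delta(s)|_\rho\le C\,\frac{t-s}{t}\qquad\text{if }\rho=2\text{ or }\rho=t^\alpha.\label{time}
\end{equation}
\end{lemma}

\begin{proof}
Since $\sgn(a)(a-b)\ge|a|-|b|$, formula (\ref{Mar}) gives
\[
\Da z\le\int\sgn(v-w)\,\Da(v-w)\,\omega_\rho(x-\xi)\,dx.
\]
Now (\ref{L1e}) follows from (\ref{dis}), the bound $|\partial_\delta^\pm\omega_\rho|\le2\omega_\rho/\rho$ and Lemma \ref{L1}(a).

For (\ref{time}) we use the scaling argument of Ref.~\cite{BC}. Let $\lambda=(s/t)^\alpha$ and $w(\tau)=\lambda u^\delta(\lambda^{1/\alpha}\tau)$. As $A_\delta$ is homogeneous of degree two, $\Da w+A_\delta w=\lambda Kw$. Apply (\ref{L1e}) to $u^\delta$ and $w$, use (\ref{K}), and take the supremum over $\xi$. For $Z=|u^\delta-w|_\rho$ we find
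\[
Z\le C(1-\lambda)+(1+2M/\rho)J^\alpha Z.
\]
Hence $Z(t)\le C(1-\lambda)E_\alpha((1+2M/\rho)t^\alpha)$, and the last factor is bounded for both choices of $\rho$. Finally, $|w(t)-u^\delta(s)|\le M(1-\lambda)$ and $1-\lambda\le(t-s)/t$.
\end{proof}

Let $\delta\le1$. For two data $u_0,\tilde u_0$ admissible for the same $M$, (\ref{L1e}) and (\ref{K}) give
\begin{equation}
\|u^\delta(t)-\tilde u^\delta(t)\|_X\le C\|u_0-\tilde u_0\|_X.\label{stab}
\end{equation}
Define
\[
\mu(\varepsilon)=\sup_{|h|\le\varepsilon}\|u_0(\cdot+h)-u_0\|_X .
\]
Then $\mu(\varepsilon)\to0$ as $\varepsilon\to0$, and $\mu(2\varepsilon)\le3\mu(\varepsilon)$ for $\varepsilon\le1$. By (\ref{stab}),
\begin{equation}
\|u^\delta(\cdot+h,t)-u^\delta(\cdot,t)\|_X\le C\mu(|h|).\label{space}
\end{equation}
Below, $\theta_\varepsilon=\varepsilon^{-1}\theta(\cdot/\varepsilon)$ is a standard nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$.

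\begin{lemma}\label{L4}
Let $0\le\delta'\le\delta\le1$ with $\delta>0$. If $\delta'>0$, put $v=u^{\delta'}$. If $\delta'=0$, let $v$ be any entropy solution with datum $u_0$, and enlarge $M$ so that $|v|\le M$. Then
\[
\|u^\delta(t)-v(t)\|_X\le C\mu(\sqrt\delta),\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Write $u=u^\delta$. By (\ref{dis}) with $w=k$,
\begin{equation}
\int\sgn(u-k)(\Da u-Ku)\psi\,dx\le\sum_\pm\int q_\pm(u,k)\,\partial_\delta^\pm\psi\,dx,\label{entd}
\end{equation}
and $v$ satisfies the same inequality with $\delta'$. Put $\varepsilon=\sqrt\delta$, $\Psi(x,y)=\theta_\varepsilon(x-y)\omega_2(y)$ and
\[
d(t)=\|u(t)-v(t)\|_X,\qquad z(t)=\iint|u(x,t)-v(y,t)|\,\Psi\,dx\,dy.
\]
Take $k=v(y,t)$ in the inequality for $u$, and $k=u(x,t)$ in that for $v$, with test function $\Psi$. Integrate in the remaining variable and add. By (\ref{Mar}),
\[
\Da z\le\iint|Ku(x)-Kv(y)|\,\Psi+\sum_\pm\iint q_\pm\big(u(x),v(y)\big)\big(\partial^\pm_{\delta,x}\Psi+\partial^\pm_{\delta',y}\Psi\big).
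\]
Here $\Psi_x+\Psi_y=\theta_\varepsilon(x-y)\omega_2'(y)$, and the second derivatives of $\Psi$ are bounded by $C\varepsilon^{-3}\omega_2(y)$. Since $\delta'\le\delta=\varepsilon^2$, Taylor's formula gives
\[
\big|\partial^\pm_{\delta,x}\Psi+\partial^\pm_{\delta',y}\Psi\big|\le C\varepsilon^{-1}\omega_2(y)\,\mathbf 1_{\{|x-y|\le2\varepsilon\}}.
\]
Insert $u(y)$ between $u(x)$ and $v(y)$, and $Ku(y)$ between $Ku(x)$ and $Kv(y)$. By (\ref{K}) and (\ref{space}), we obtain $\Da z\le C(d+\mu(\varepsilon))$ and $|z-d|\le C\mu(\varepsilon)$. As $d(0)=0$, Lemma \ref{L1} gives $d\le C\mu(\varepsilon)$.
\end{proof}

\begin{theorem}\label{T1}
For every $u_0\in L^\infty(\R)$, problem (\ref{P}) has exactly one entropy solution $u$. It satisfies $\|u(t)\|_\infty\le E_\alpha(t^\alpha)\|u_0\|_\infty$ and the estimates (\ref{time}) and (\ref{stab}). Let $U_k$ be the $k$th iterate (\ref{it}), computed with
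\[
\delta=\delta_k=16M\Big(\frac{eT}{\alpha k}\Big)^{\alpha}.
\]
Then, for all large $k$,
\begin{equation}
\sup_{0\le t\le T}\|u(t)-U_k(t)\|_X\le C\mu(\sqrt{\delta_k})+2^{1-k}M.\label{err}
\end{equation}
In particular, the error is $O(k^{-\alpha/2})$ if $u_0$ is Lipschitz or has bounded variation.
\end{theorem}

\begin{proof}
By Lemma \ref{L4}, $u^\delta$ converges in $C([0,T];X)$ as $\delta\to0$, for every $T$, and any entropy solution equals the limit $u$. The stated bounds pass to the limit. In particular $u\in\LT(X)$. By (\ref{time}) with $\rho=2$ and dominated convergence in (\ref{Mar}), $\Da u^\delta(t)\to\Da u(t)$ in $X$ for each $t>0$.

Hence (\ref{entd}) yields (\ref{ent}) whenever $\{x:u(x,t)=k\}$ is a null set. This excludes at most countably many $k$. For such a $k$, let admissible values tend to $k$ from below and from above, and average the two inequalities. Thus $u$ is an entropy solution.

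For large $k$ we have $\Lambda T^\alpha\le\frac12(\alpha k/e)^\alpha$, while $\Gamma(1+k\alpha)\ge(\alpha k/e)^{k\alpha}$. So (\ref{err}) follows from (\ref{Pic}) and Lemma \ref{L4}.
\end{proof}

\section{Shocks and smooth solutions of fBP equation}

For $\alpha=1$, a shock may join any two states $u(x-)>u(x+)$. For $\alpha<1$ the situation is much more rigid.

\begin{theorem}\label{T2}
Let $u_0\in L^\infty(\R)$ and $0<t\le T$. After modification on a null set, $u(t)^2$ is locally absolutely continuous and
\begin{equation}
|u(x,t)^2-u(y,t)^2|\le C\Big(\frac{|x-y|}{t^\alpha}\Big)^{1-\alpha}.\label{Hol}
\end{equation}
On each interval where $u(t)^2>0$, the function $u(t)$ changes sign at most once, from plus to minus. Hence $u(t)$ is continuous except at countably many shocks at most, and at each of them
\[
u(x-,t)=-u(x+,t)>0.
\]
\end{theorem}

\begin{proof}
Put $P=f(u(t))$. Then $P'=Ku-\Da u\in L^1_{loc}$, so $P$ is locally absolutely continuous. Let $\rho=t^\alpha$, and let $I$ be an interval of length $\ell\le\rho$. By (\ref{time}) and the bound $|u|\le M$,
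\[
\int_I|u(t)-u(t-s)|\,dx\le C\min\Big(\ell,\frac{\rho s}{t}\Big),\qquad s>0.
\]
Inserting this in (\ref{Mar}) and splitting the integral at $s=\ell t/\rho$ gives
\[
\int_I|\Da u|\,dx\le C\ell^{1-\alpha}\Big(\frac\rho t\Big)^\alpha=C\Big(\frac{\ell}{t^\alpha}\Big)^{1-\alpha}.
\]
Also $\int_I|Ku|\le M\ell\le MT^\alpha(\ell/t^\alpha)^{1-\alpha}$. This proves (\ref{Hol}) for $|x-y|\le t^\alpha$. For larger distances it follows from $|u|\le M$.

Let $\sigma=\sgn u(t)$. Inequality (\ref{ent}) with $k=0$ reads $\int\sigma\,(P\psi)'\,dx\ge0$. By density, it holds for all compactly supported $0\le\psi\in W^{1,1}$. On an interval where $P>0$ we may take $\psi=\chi/P$ with $0\le\chi\in C_c^\infty$. This shows that $\sigma$ is nonincreasing there. At the zeros of $P$, the function $u(t)$ is continuous.
\end{proof}

Estimate (\ref{Hol}) also gives a criterion for the formation of shocks.

\begin{theorem}\label{T3}
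Let $0<a\le M_0$. There is $\eta=\eta(\alpha,a,M_0)\in(0,1)$ with the following property. If
\[
\|u_0\|_\infty\le M_0,\qquad 0<t^\alpha\le\eta,\qquad |u_0+a\sgn|_{t^\alpha,0}\le\eta,
\]
then $u(t)$ has a shock in $(-t^\alpha,t^\alpha)$.
\end{theorem}

\begin{proof}
Take $T=1$, $M=E_\alpha(1)M_0$ and $\rho=t^\alpha$. Let $w^\delta$ equal $a$ on $(-\infty,0)$, $0$ on $[0,\delta)$ and $-a$ on $[\delta,\infty)$. Then $f_+(w^\delta(x))+f_-(w^\delta(x+\delta))=a^2/2$ for all $x$, so $A_\delta w^\delta=0$. Apply (\ref{L1e}) with $g=Ku^\delta$ and $h=0$, and let $\delta\to0$. This gives
\[
|u(t)+a\sgn|_{\rho,0}\le E_\alpha(2M)\Big(\eta+\frac{Mt^\alpha}{\Gamma(1+\alpha)}\Big)\le C_1\eta .
\]
With $C$ from (\ref{Hol}), choose $b\in(0,1)$ such that $C(2b)^{1-\alpha}<a^2/4$. Then choose $\eta$ such that $C_1\eta<\frac a2\int_0^b\omega_1$. It follows that $u(t)>a/2$ on a subset of $(-b\rho,0)$ of positive measure, and $u(t)<-a/2$ on such a subset of $(0,b\rho)$. By (\ref{Hol}), $u(t)^2>0$ on all of $[-b\rho,b\rho]$. Hence the change of sign is a shock.
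\end{proof}

For example, let $u_0$ be smooth, $|u_0|\le a$, and $u_0=-a\sgn x$ for $\varepsilon\le|x|\le1$. Then $|u_0+a\sgn|_{\rho,0}\le 4a(\varepsilon/\rho+e^{-1/\rho})$. The theorem applies if first $\rho=t^\alpha$ and then $\varepsilon$ are chosen small. Such data may be periodic or compactly supported.

We next show that smoothness persists as long as the solution avoids zero. Let $C_b^\infty$ denote the functions that are bounded together with all their derivatives.

\begin{theorem}\label{T4}
Let $u_0\in C_b^\infty$ and $a>0$. Suppose that $u\ge a$ on $\R\times[0,T]$, or that $u\le-a$ there. Then $u$, $\Da u$ and all their $x$-derivatives are bounded and continuous on $\R\times[0,T]$, and (\ref{fBP}) holds pointwise.
\end{theorem}

\begin{proof}
In this proof, constants may also depend on $a$, $u_0$ and the regularity index.

\emph{Step 1: H\"older continuity.} Estimate (\ref{cmp}) with $S=u_0$ gives $\|u(t)-u_0\|_\infty\le Ct^\alpha$. Combine this with (\ref{Hol}) and the sign assumption. For $\ell=|x-y|\le1$ we get
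\[
|u(x,t)-u(y,t)|\le C\min\big(\ell+t^\alpha,(\ell/t^\alpha)^{1-\alpha}\big)\le C\ell^\sigma,\qquad\sigma=\frac{1-\alpha}{2-\alpha},
\]
by separating the cases $t^\alpha\le\ell^\sigma$ and $t^\alpha>\ell^\sigma$. Next, by (\ref{P}) and Lemma \ref{L1}(a),
\[
u*\theta_\ell=u_0*\theta_\ell+J^\alpha\big(Ku*\theta_\ell-f(u)*\theta_\ell'\big).
\]
Hence $|u(x,t)-u(x,\tau)|\le C(\ell^\sigma+|t-\tau|^\alpha/\ell)$ for every $\ell\le1$. Optimizing in $\ell$ gives, with $\gamma=\sigma/(1+\sigma)\in(0,1)$,
\begin{equation}
|u(x,t)-u(y,\tau)|\le C\big(|x-y|+|t-\tau|^\alpha\big)^\gamma.\label{jH}
\end{equation}

\emph{Step 2: linearization.} Let $\Delta_j$ be the Littlewood-Paley blocks in $x$ \cite[Ch.~2]{BCD}. Suppose that, for some $s\ge\gamma$,
\begin{equation}
\sup_{0\le t\le T}\|\Delta_ju(t)\|_\infty\le C2^{-js}\qquad\text{for all }j.\label{ind}
\end{equation}
This holds for $s=\gamma$ by (\ref{jH}). We shall prove it with $s+\gamma$ in place of $s$. It suffices to consider large $j$. We claim that
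\begin{equation}
\Delta_jf(u)=u\,\Delta_ju+R_j,\qquad\|R_j\|_\infty\le C2^{-j(s+\gamma)}.\label{para}
\end{equation}
Indeed, with $P_k=\sum_{l\le k-2}\Delta_l$, Bony's decomposition reads
\[
f(u)=\sum_kP_ku\,\Delta_ku+\frac12\sum_{|k-l|\le1}\Delta_ku\,\Delta_lu .
\]
Only $k\ge j-4$ contribute to $\Delta_j$ of the second sum, and their total is $O(2^{-j(s+\gamma)})$. Only $|k-j|\le4$ contribute to $\Delta_j$ of the first sum. In the convolution integral at the point $x$, replace $P_ku(y)$ by $u(x)$. This produces $u\Delta_ju$. The error is $O(2^{-j(s+\gamma)})$, because $|P_ku(y)-u(x)|\le C(2^{-k}+|x-y|)^\gamma$. This proves (\ref{para}).

Fix $(x_0,t_0)$ and put $c=u(x_0,t_0)$, so that $a\le|c|\le M$. The function $U=\Delta_ju$ solves
\[
\Da U+cU_x=KU-H_x,\qquad H=\Delta_j\big(f(u)-cu\big)=(u-c)U+R_j.
\]
Both $U$ and $H$ have spectrum in an annulus $|\xi|\sim2^j$. On bounded functions with this spectrum, $\partial_x$ is a bounded operator. Iterating the integral equation therefore gives
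\begin{equation}
U(t_0)=E_\alpha(-ct_0^\alpha\partial_x)\Delta_ju_0+\int_0^{t_0}r^{\alpha-1}E_{\alpha,\alpha}(-cr^\alpha\partial_x)(KU-H_x)(t_0-r)\,dr.\label{Duh}
\end{equation}

\emph{Step 3: gain of regularity.} Here we use $\alpha<1$. For $\pi\alpha/2<\vartheta<\min(\pi/2,\pi\alpha)$ one has \cite[Theorem 1.4]{Po}
\[
E_{\alpha,\beta}(z)=-\frac{1}{z\,\Gamma(\beta-\alpha)}+O(|z|^{-2}),\qquad \vartheta\le|\arg z|\le\pi,\quad |z|\to\infty.
\]
This sector contains the imaginary axis in its interior, and $1/\Gamma(0)=0$. By Cauchy's estimates, for real $y$,
\[
\Big|\frac{d^n}{dy^n}E_\alpha(iy)\Big|\le C_n(1+|y|)^{-1-n},\qquad\Big|\frac{d^n}{dy^n}E_{\alpha,\alpha}(iy)\Big|\le C_n(1+|y|)^{-2-n}.
\]
Multiply the symbols in (\ref{Duh}) by $\chi(2^{-j}\xi)$, where $\chi\in C_c^\infty(\R\setminus\{0\})$ is chosen so that this factor is $1$ on the annulus. Integrate by parts twice in the inverse Fourier transform. The first operator in (\ref{Duh}) then has a kernel that is uniformly bounded in $L^1$. For $l=0,1$, the kernel of $\partial_x^lE_{\alpha,\alpha}(-cr^\alpha\partial_x)$ is bounded by
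\[
C\,2^{jl}\,(1+2^jr^\alpha)^{-2}\,2^j(1+2^j|y|)^{-2}.
\]
These bounds are uniform for $a\le|c|\le M$. By (\ref{jH}), (\ref{ind}) and (\ref{para}),
\[
|H(x_0-y,t_0-r)|\le C2^{-j(s+\gamma)}(1+2^j|y|)^\gamma(1+2^jr^\alpha)^\gamma.
\]
Since $\gamma<1$, the integrals
\[
\int_\R2^j(1+2^j|y|)^{\gamma-2}dy,\qquad\int_0^\infty2^jr^{\alpha-1}(1+2^jr^\alpha)^{\gamma-2}dr
\]
are finite and independent of $j$. Evaluating (\ref{Duh}) at $x_0$ gives
\[
|U(x_0,t_0)|\le C\big(\|\Delta_ju_0\|_\infty+2^{-j(s+1)}+2^{-j(s+\gamma)}\big)\le C2^{-j(s+\gamma)}.
\]
By induction, (\ref{ind}) holds for every $s$. So all $x$-derivatives of $u$ are bounded, and they are continuous by interpolation with (\ref{jH}). The same follows for $\Da u=Ku-uu_x$. Applying $1-\partial_x^2$ gives (\ref{fBP}).
\end{proof}

\begin{theorem}\label{T5}
Let $u_0=m+v_0$, where $m$ is a constant and $v_0\in C_b^\infty$ is either square integrable or periodic with mean zero. Let $Q=\int v_0^2\,dx$, taken over the line or over one period, and put
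\[
W_0=\sup v_0',\qquad V=\max\big\{(3QW_0)^{1/3},\,(72Q^2)^{1/5}\big\}.
\]
Then $\|u(t)-m\|_\infty\le V$ for all $t\ge0$. If $|m|>V$, the solution is smooth in the sense of Theorem \ref{T4} for all time.
\end{theorem}

\begin{proof}
Write $v=u^\delta-m$. In the periodic case, $v$ stays periodic with mean zero. In the other case, the proof of Lemma \ref{L2} can be run in $B\cap L^2$, so $v\in\LT(L^2)$.

Let $\Phi_\pm(a)=\int_m^a(r-m)f_\pm'(r)\,dr$. The monotonicity of $f_\pm$ gives
\[
vA_\delta u^\delta\ge\partial_\delta^-\Phi_+(u^\delta)+\partial_\delta^+\Phi_-(u^\delta).
\]
Hence $\int vA_\delta u^\delta\ge0$, while $\int vKv=0$. By (\ref{Mar}), $\Da\int v^2\le2\int v\Da v\le0$. Therefore $\int v^2\le Q$.

Put $\bar v(x)=\delta^{-1}\int_x^{x+\delta}v$ and $w=\bar v_x=\partial_\delta^+u^\delta$. Define
\[
W(t)=\sup_xw(x,t)\ge0,\qquad W_*=\max_{[0,T]}W,\qquad V_*=\sup_{\R\times[0,T]}|\bar v|.
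\]
We derive a discrete Oleinik inequality, in the spirit of Ref.~\cite{BO}, from
\begin{equation}
\Da w+\partial_\delta^+A_\delta u^\delta=\bar v-G*\bar v\le2V_*.\label{weq}
\end{equation}
Suppose that $W_*>W_0$. Since $W(0)\le W_0$, the maximum is attained at some $t>0$, and $\Da W(t)\ge0$ by (\ref{Mar}). Choose $x_n$ with $w(x_n,t)\to W_*$. Put $d=\delta W_*$ and $a=u^\delta(x_n,t)$. At time $t$,
\[
u^\delta(x_n-\delta)\ge a-d,\qquad u^\delta(x_n+\delta)=a+d+o(1),\qquad u^\delta(x_n+2\delta)\le a+2d.
\]
So, up to $o(1)$, the quantity $\delta^2\partial_\delta^+A_\delta u^\delta(x_n,t)$ is at least
\begin{align*}
&f_+(a+d)-2f_+(a)+f_+(a-d)+f_-(a+2d)-2f_-(a+d)+f_-(a)\\
&\qquad=d^2-\int_{-a-d}^{-a}\max(d-|r|,0)\,dr\ \ge\ \frac{d^2}4 .
\end{align*}
Now (\ref{weq}) and Lemma \ref{L1}(c) give $W_*^2\le8V_*$. In all cases,
\begin{equation}
W_*\le\max\big(W_0,\sqrt{8V_*}\big).\label{Ole}
\end{equation}

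If $\bar v(x_0,t)=b>0$, then $\bar v(x,t)\ge b-W_*(x_0-x)$ for $x<x_0$. In the periodic case this linear function reaches zero within one period, because $\bar v$ has mean zero. Since $\int\bar v^2\le Q$, we obtain $b^3\le3QW_*$. Negative values are treated in the same way, to the right of $x_0$. Thus $V_*^3\le3QW_*$, and (\ref{Ole}) gives $V_*\le V$. As $\delta\to0$, $\bar v(t)\to u(t)-m$ in $L^1_{loc}$. This proves the bound, and Theorem \ref{T4} applies with $a=|m|-V$.
\end{proof}

\begin{remark}
The threshold $V$ depends neither on $\alpha$ nor on how steeply $v_0$ descends. So a periodic or compactly supported profile that forms a shock by Theorem \ref{T3} never breaks once a large constant is added. For $\alpha=1$ the constant has no such effect, because $m+v(x-mt,t)$ solves (\ref{BP}) whenever $v$ does.
\end{remark}

\begin{proposition}\label{P1}
If $U(x-ct)$ is an entropy solution and $c\ne0$, then $U$ is constant.
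\end{proposition}

\begin{proof}
For $\psi\in C_c^\infty$, the functions $p(t)=\int u\psi\,dx$ and $r(t)=\int(f(u)\psi'+\psi Ku)\,dx$ are smooth up to $t=0$, and $\Da p=r$. As $t\to0$,
\[
\Da p(t)=\frac{p'(0)}{\Gamma(2-\alpha)}t^{1-\alpha}+O(t^{2-\alpha}),\qquad r(t)=r(0)+O(t).
\]
Hence $0=p'(0)=c\int U\psi'\,dx$ for every $\psi$.
\end{proof}

Stationary waves do survive. For instance, the classical peakon gives the stationary solution $\frac43(e^{-|x|/2}-1)$ for every $\alpha$. Its corner lies at its only zero.

\section{Application of HPM to fBP equation}

The homotopy used in Ref.~\cite{ZYZ} is
\begin{equation}
\Da u+p\big(-\Da u_{xx}+u_x+(1-\partial_x^2)(uu_x)\big)=0,\label{H1}
\end{equation}
and the corresponding homotopy for the form (\ref{P}) is
\begin{equation}
\Da u+p\,(uu_x-Ku)=0.\label{H2}
\end{equation}
In both cases one inserts $u=\sum_{n\ge0}p^nu_n$, with $u_n(x,0)=0$ for $n\ge1$, compares powers of $p$, and finally sets $p=1$. Put $\beta_n=\Gamma(1+(n+1)\alpha)/\Gamma(1+n\alpha)$. Then (\ref{H2}) gives $u_n=a_n(x)t^{n\alpha}$, where $a_0=u_0$ and
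\begin{equation}
\beta_na_{n+1}=Ka_n-\frac12\partial_x\sum_{l=0}^na_la_{n-l}.\label{rec}
\end{equation}

\begin{theorem}\label{T6}
(a) Let $u_0\in C_b^\infty$. For every $N\ge0$ and $T>0$ there is a constant $C_N$ such that the entropy solution satisfies
\[
\Big\|u(t)-\sum_{n=0}^Na_nt^{n\alpha}\Big\|_\infty\le C_Nt^{(N+1)\alpha},\qquad0\le t\le T.
\]
(b) Let $u_0$ be a nonconstant real trigonometric polynomial. For either homotopy and every $t>0$, the series $\sum_nu_n(x,t)$ diverges for almost every $x$.
\end{theorem}

\begin{proof}
(a) Let $S$ be the partial sum. By (\ref{rec}), $\Da S+SS_x-KS=O(t^{N\alpha})$ uniformly in $x$. Also $A_\delta S-SS_x=O(\delta)$, because $f_\pm(S)_x$ are Lipschitz in $x$. Apply (\ref{cmp}) and let $\delta\to0$.

(b) Write $u_0=\sum_{|l|\le d}b_le^{il\kappa x}$, with $\kappa>0$, $d\ge1$ and $b_d\ne0$. By induction, $u_n(t)$ is a trigonometric polynomial in $\kappa x$ of degree at most $(n+1)d$. The linear terms in (\ref{H1}) and (\ref{H2}) do not raise the degree, so only the quadratic term contributes to the highest mode. The coefficient of $e^{i(n+1)d\kappa x}$ in $u_n$ is therefore $c_nt^{n\alpha}$, where $c_0=b_d$ and
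\[
\beta_nc_{n+1}=-\frac i2(n+2)d\kappa\,\nu_n\sum_{l=0}^nc_lc_{n-l}.
\]
Here $\nu_n=1+((n+2)d\kappa)^2$ for (\ref{H1}), and $\nu_n=1$ for (\ref{H2}). It follows that $c_n=(-i)^nb_d^{\,n+1}e_n$ with $e_0=1$ and $e_n>0$. Keeping only the term $l=0$ gives
\[
e_n\ge\Big(\frac{d\kappa}2\Big)^n\frac{(n+1)!}{\Gamma(1+n\alpha)}.
\]
Since $\alpha<1$, the numbers $L_n=|c_n|t^{n\alpha}$ satisfy $L_n^{1/n}\to\infty$.

Now $|u_n(x,t)|=L_n|P_n(e^{i\kappa x})|$, where $P_n$ is a monic polynomial of degree $D_n=2(n+1)d$. Cartan's lemma \cite[Lecture 11]{Le} states that a monic polynomial of degree $D$ exceeds $\varepsilon^D$ in modulus outside a union of discs whose radii sum to at most $2e\varepsilon$. Hence, within one period, the set $\{x:|u_n(x,t)|\le1\}$ has measure $O(L_n^{-1/D_n})$, which tends to zero. By Fatou's lemma, the set on which $u_n(x,t)\to0$ is null.
\end{proof}

For example, the datum $m+\cos x$ with large $|m|$ has a global smooth solution by Theorem \ref{T5}. Its HPM series diverges at every positive time, whereas the iterates $U_k$ of Theorem \ref{T1} converge.

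\begin{remark}
The unbounded datum $u_0=x$ of Ref.~\cite{ZYZ} avoids this divergence because all terms remain affine. The function $u=(1+x)y(t)-1$ solves (\ref{fBP}) if $\Da y=-y^2$ and $y(0)=1$. This $y$ is global and decays like $t^{-\alpha/2}$ \cite[Theorem 7.1]{VZ}. HPM gives $u_n=(-1)^ny_n(1+x)t^{n\alpha}$ for $n\ge1$, where $y_0=1$ and $\beta_ny_{n+1}=\sum_{l=0}^ny_ly_{n-l}$. Thus
\[
y_1=\frac1{\Gamma(1+\alpha)},\qquad y_2=\frac2{\Gamma(1+2\alpha)},\qquad y_3=\frac{4\Gamma(1+\alpha)^2+\Gamma(1+2\alpha)}{\Gamma(1+\alpha)^2\,\Gamma(1+3\alpha)}.
\]
So the factors $\Gamma(2+\alpha)$ and $\Gamma(3+\alpha)$ in Ref.~\cite{ZYZ} should read $\Gamma(1+2\alpha)$ and $\Gamma(1+3\alpha)$; the two versions agree for $\alpha=1$. Since $\Gamma$ is log-convex, $\beta_n\ge\Gamma(1+\alpha)$. Comparison with the Catalan numbers then shows that the series converges for $t^\alpha<\Gamma(1+\alpha)/4$.
\end{remark}

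\section{Conclusions}

The fBP equation with $0<\alpha<1$ has a unique global entropy solution for every bounded datum, and an explicit iteration approximates it on any finite time interval. The memory restricts shocks to reversals of sign, and it prevents wave breaking on a strong current. The HPM series of the nonlocal form describes solutions with smooth data to every order as $t\to0$, but it is in general not convergent. We do not know whether the exponent $1-\alpha$ in (\ref{Hol}), the rate in (\ref{err}) or the threshold $V$ is optimal. The large-time behaviour of the solutions, and a full description of the data with a convergent HPM series, also remain open.

\end{document}
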